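\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of 2D $abcd$ decay]{A short proof of local energy decay for small radial solutions of the planar Hamiltonian $abcd$ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwak and Mu\~noz recently proved that small radial solutions of the Hamiltonian $abcd$ Boussinesq system in the plane tend to zero in $H^1$ on every ball, provided that $-a,-c>b/9$. We give a short and self-contained proof. The equations are written as an acoustic system with two nonlocal fluxes, and a single Morawetz multiplier gives an exact virial identity. Coercivity then follows from Plancherel's theorem, and decay from the fact that an integrable Lipschitz function vanishes at infinity. With one more term in the functional, the argument covers all parameters $a,c<0<b=d$ for which the group velocity of linear waves never vanishes.
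\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
The $abcd$ systems of Bona, Chen and Saut \cite{BCS1,BCS2} describe long water waves of small amplitude over a flat bottom; see \cite{BCL} for their justification. In two horizontal dimensions, the surface elevation $\eta(t,x)\in\R$ and the velocity $u(t,x)\in\R^2$ satisfy
\begin{equation}\label{eq:abcd}
\begin{aligned}
&(1-b\Delta)\eta_t+\dv\left(u+a\Delta u+\eta u\right)=0,\\
&(1-d\Delta)u_t+\nabla\left(\eta+c\Delta\eta+\tfrac12|u|^2\right)=0.
\end{aligned}
\end{equation}
We work in the generic Hamiltonian regime $a,c<0<b=d$. Here the Cauchy problem is locally well-posed in $H^1(\R^2)$ \cite{DMS}, and small irrotational data produce global solutions that stay small \cite[Theorem 1.2]{KM26}.

In one dimension, local decay of small solutions was proved by Kwak, Mu\~noz, Poblete and Pozo \cite{KMPP}, and for a larger set of parameters by Kwak and Mu\~noz \cite{KM20}. Both papers use localized virial identities, in the line of \cite{MM,KMM}. Local energy estimates for linear flows with radial phases, motivated by water wave models, can be found in \cite{Mel}. The nonlinear problem in the plane was treated under radial symmetry by Kwak and Mu\~noz \cite{KM26}. Theirs is the only proof we know, and the aim of this note is to give a simpler one.

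\subsection{Main results}
By a \emph{radial solution} we mean a distributional solution $(u,\eta)\in C(\R;H^1(\R^2))$ of \eqref{eq:abcd} in which $\eta$ is a function of $(t,|x|)$ and $u$ is such a function times $x/|x|$. This class includes the solutions considered in \cite{KM26}. The limit \eqref{eq:decay} below is the main theorem of that paper, \cite[Theorem 1.3]{KM26}.

\begin{theorem}\label{thm:main}
Let $b=d>0$, $-a>b/9$ and $-c>b/9$. There are $\ve_0,C>0$, depending only on $a,b,c$, such that every radial solution with
\begin{equation}\label{eq:small}
\sup_{t\in\R}\left(\|u(t)\|_{H^1(\R^2)}+\|\eta(t)\|_{H^1(\R^2)}\right)\le\ve\le\ve_0
\end{equation}
satisfies, on every ball $B_R=\{|x|<R\}$,
\begin{equation}\label{eq:decay}
\lim_{t\to\pm\infty}\left(\|u(t)\|_{H^1(B_R)}+\|\eta(t)\|_{H^1(B_R)}\right)=0
\end{equation}
and
\begin{equation}\label{eq:integrated}
\int_\R\left(\|u(t)\|_{H^1(B_R)}^2+\|\eta(t)\|_{H^1(B_R)}^2\right)dt\le C(1+R)\ve^2.
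\end{equation}
\end{theorem}

The question of enlarging the range of parameters was left open in \cite{KM26}. Our proof extends with little extra work to a natural range, described by the linear dispersion relation
\[
\omega(k)=\frac{k\sqrt{(1-ak^2)(1-ck^2)}}{1+bk^2},\qquad k\ge0 .
\]

\begin{theorem}\label{thm:general}
The conclusions of Theorem \ref{thm:main} hold for all $a,c<0<b=d$ such that $\omega'(k)>0$ for every $k\ge0$.
\end{theorem}

\begin{remark}
The group velocity $\omega'(k)$ has the sign of
\[
abc\,k^6+3ac\,k^4-(b+2a+2c)k^2+1,
\]
as recorded in \cite{KMPP,KM20}. Thus Theorem \ref{thm:general} applies whenever $a+c\le-b/2$, however small one of $|a|$, $|c|$ may be. We make no claim when $\omega'$ has a zero, or without radial symmetry.
\end{remark}

The two corollaries of \cite{KM26} follow at once.

\begin{corollary}\label{cor}
Let $(u,\eta)$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:general}. If it is periodic in time, then it is zero. If $R(t)>0$ is nondecreasing and $\liminf_{t\to\infty}R(t)/t=0$, then
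\[
\liminf_{t\to\pm\infty}\|(u,\eta)(t)\|_{H^1(B_{R(|t|)})}=0 .
\]
\end{corollary}

\begin{proof}
The first assertion is immediate from \eqref{eq:decay}. For the second, \eqref{eq:integrated} bounds the mean of the squared norm over $[T/2,T]$, or over $[-T,-T/2]$, by $2C(1+R(T))\ve^2/T$.
\end{proof}

Let us compare the two proofs. In \cite{KM26}, three functionals are differentiated separately in polar coordinates, and their nonlocal terms are then combined. Positivity is obtained by passing to canonical variables and completing squares in weighted forms involving three derivatives, once for scalars and once for vector fields. A further weighted energy identity, with its own nonlinear estimates, turns time integrability into decay. We replace these three stages as follows.

\begin{enumerate}
\item We write \eqref{eq:abcd} as $\eta_t+\dv F=0$, $u_t+\nabla G=0$ and use the functional
\[
M=\ip{u}{\Gamma v}+\ip{\nabla\eta}{\Gamma u},\qquad \dv v=\eta,
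\]
where $\Gamma=\phi(r)\left(\partial_r+\frac1{2r}\right)$ is a Morawetz multiplier \cite{Mor}. In $M'$ the leading terms assemble into $(1-b\Delta)F$ and $(1-b\Delta)G$, which are local. The computation needs only three integration by parts rules.
\item We multiply the unknowns by $\sqrt{\phi'}$. Up to small errors, the main term of $M'$ is then a quadratic form with constant coefficients, and the threshold $1/9$ is read off its symbol.
\item The local energy is Lipschitz in time, by the unweighted bound \eqref{eq:small} alone. Being integrable, it tends to zero.
\end{enumerate}

Several ideas are borrowed. The use of the inverse divergence $v$, controlled by Hardy's inequality, is due to \cite{KM26}, and $M$ agrees with the functional $\mathcal H_\phi$ of that paper up to a lower order term (Remark \ref{rem:compare}). From \cite{KM26} we also take the rate $\phi'\sim r^{-3/2}$, which is matched to Strauss's radial lemma \cite{Str}. The symbol in step (2) appears in \cite[Lemma 6.2]{KM26}, where it serves to show that $1/9$ is sharp for $\mathcal H_\phi$. Multiplying by the square root of the weight is a standard device in virial arguments; see for instance \cite{KMM}. Step (3) is Barb\u alat's lemma \cite{FW}. The extra term used for Theorem \ref{thm:general} is modelled on the corrections $\int\phi'u\,\eta_x$ and $\int\phi'\eta\,u_x$ of \cite{KMPP}, with a Fourier multiplier in place of a constant coefficient. No result of these papers is used in the proofs.

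\subsection{Notations}
We write $r=|x|$ and $e_r=x/r$, and a prime on a radial function means $\partial_r$. Integrals without limits are over $\R^2$. The $L^2$ inner product is $\ip\cdot\cdot$, and the $L^p$ norm is $\|\cdot\|_p$. A function of $k=|\xi|$ is identified with the corresponding Fourier multiplier, and $K=(1-\Delta)^{-1}$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $a,b,c$, and never on $t$, $\ve$ or the scale $L$ introduced below.

\subsection{Organization of this work}
Section \ref{sec:pre} sets up the equations and the weight. Section \ref{sec:virial} proves the virial identity, and Section \ref{sec:analysis} estimates its terms. The two theorems are proved in Section \ref{sec:decay}.

\section{Preliminaries}\label{sec:pre}

\subsection{Acoustic form of the system}
Replacing $(u,\eta)$ by $(u,\eta)(\sqrt b\,t,\sqrt b\,x)$, we may assume that $b=d=1$, with $a$ and $c$ replaced by $-\alpha$ and $-\gamma$, where
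\[
\alpha=-a/b>0,\qquad\gamma=-c/b>0 .
\]
This changes radii and norms only by factors depending on $b$. From now on $(u,\eta)$ is a radial solution satisfying \eqref{eq:small} with $\ve\le1$. Applying $K$ to \eqref{eq:abcd} gives
\begin{equation}\label{eq:acoustic}
\eta_t+\dv F=0,\qquad u_t+\nabla G=0,\qquad F=\alpha u+f,\qquad G=\gamma\eta+g,
\end{equation}
where
\begin{equation}\label{eq:fg}
(1-\Delta)f=(1-\alpha)u+\Phi,\qquad(1-\Delta)g=(1-\gamma)\eta+\Psi,
\end{equation}
with $\Phi=\eta u$ and $\Psi=\frac12|u|^2$. Since $H^1\subset L^4$, we have $\Phi,\Psi\in C(\R;L^2)$, $f,g\in C(\R;H^2)$, and
\begin{equation}\label{eq:fgbound}
\|f\|_{H^2}+\|g\|_{H^2}\lesssim\ve .
\end{equation}

The relations \eqref{eq:acoustic}--\eqref{eq:fg} are linear with constant coefficients in $(u,\eta,f,g,\Phi,\Psi)$. They are therefore preserved when all six functions are convolved in $x$ with a radial mollifier. The mollified $u,\eta$ are $C^1$ in time with values in $H^\infty=\bigcap_jH^j$, and the six functions converge in their respective spaces, locally uniformly in time. This is the only regularization we shall need.

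\subsection{Radial functions}
A vector field is called radial if it has the form $Y=y(r)e_r$. Such a field is curl-free, so $\Delta Y=\nabla\dv Y$ and $\|\dv Y\|_2=\|\nabla Y\|_2$. Radial functions and fields remain radial under $K$ and under radial mollification. Strauss's bound reads
\begin{equation}\label{eq:strauss}
r\,\eta(r)^2\le2\int_r^\infty|\eta\eta'|\,s\,ds\le\|\eta\|_{H^1}^2 .
\end{equation}
To a radial function $\eta\in L^2$ we associate the radial field
\begin{equation}\label{eq:v}
v(x)=\frac{e_r}{r}\int_0^r\eta(s)\,s\,ds=x\int_0^1\eta(sx)\,s\,ds .
\end{equation}
Then $\dv v=\eta$, and if $\eta=\dv Y$ for a smooth radial field $Y$, then $v=Y$. The Cauchy--Schwarz inequality in the first formula and Minkowski's inequality in the second give
\begin{equation}\label{eq:hardy}
\|v\|_\infty\le\|\eta\|_2,\qquad\|v/r\|_2\le\|\eta\|_2 .
\end{equation}

\subsection{Choice of the weight}
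For $L\ge1$ put $\tau=1+r^2/L^2$ and
\[
\mu=2\tau^{-1/2}-\tau^{-3/4},\qquad w=(r\mu)',\qquad\sigma=r(\mu'/r)',\qquad\rho=\sqrt w .
\]
The function $\phi$ of the introduction is $r\mu$. Differentiation gives
\[
w=\tfrac12\tau^{-3/4}+\left(2\tau^{-3/2}-\tfrac32\tau^{-7/4}\right),\qquad
\sigma=\frac{r^2}{L^4}\left(6\tau^{-5/2}-\tfrac{21}4\tau^{-11/4}\right).
\]
Both brackets are positive because $\tau\ge1$. Hence $w$ is comparable to $\tau^{-3/4}$. Since $|\nabla^j\tau^{-p}|\lesssim L^{-j}\tau^{-p-j/2}$ and $\tau^{1/4}\le1+\sqrt r$, we obtain
\begin{gather}
0\le\sigma\lesssim L^{-2}w,\qquad|\nabla\mu|\lesssim L^{-1}w,\qquad0<\mu\lesssim(1+\sqrt r)\,w,\label{eq:w1}\\
|\nabla\rho|+|\Delta\rho|\lesssim L^{-1}\rho,\qquad(1+r)\mu\lesssim L,\qquad r|\nabla\mu|+r^2\sigma\lesssim1 .\label{eq:w2}
\end{gather}

\section{The virial identity in radial symmetry}\label{sec:virial}

\subsection{The multiplier}
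Let
\[
\Gamma=\mu\left(x\cdot\nabla+\tfrac12\right),
\]
acting componentwise on vector fields. We have $\Gamma v=\mu(x\eta-\frac12v)$, so \eqref{eq:hardy} and \eqref{eq:w2} give
\begin{equation}\label{eq:Gamma}
\|\Gamma v\|_2\lesssim L\|\eta\|_2,\qquad\|\Gamma z\|_2\lesssim L\|z\|_{H^1}\quad\text{for all }z\in H^1 .
\end{equation}

\begin{lemma}\label{lem:rules}
Let $z_1,z_2\in H^\infty$ be two functions or two vector fields, and let $p\in H^\infty$ be a radial function. Let each of $Y,Z$ be either a radial field in $H^\infty$, or the field \eqref{eq:v} associated with a radial function in $H^\infty$. Then
\begin{align}
\ip{\Gamma z_1}{z_2}+\ip{z_1}{\Gamma z_2}&=-\int w\,z_1\cdot z_2,\label{A}\\
\ip{\nabla p}{\Gamma Y}-\ip{\Gamma p}{\dv Y}&=\frac12\int p\,Y\cdot\nabla\mu,\label{B}\\
\int(Y\dv Z+Z\dv Y)\cdot\nabla\mu&=-\int\sigma\,Y\cdot Z.\label{C}
\end{align}
\end{lemma}

\begin{proof}
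Write $Y=ye_r$ and $Z=ze_r$, so that $\Gamma Y=\mu(ry'+\frac12y)e_r$ and $\dv Y=y'+y/r$. The three integrands on the left are, respectively,
\[
\mu\,(x\cdot\nabla+1)(z_1\cdot z_2),\qquad-\tfrac12\mu\dv(pY),\qquad\frac{\mu'}{r^2}\,(r^2yz)' .
\]
Integrate each by parts, using $\dv(\mu x)=\mu+w$ in the first and $dx=2\pi r\,dr$ in the third. There are no boundary terms, because $\mu x\,(z_1\cdot z_2)$ and $\mu pY$ are integrable, and $r\mu'yz\to0$ as $r\to0$ and as $r\to\infty$.
\end{proof}

\subsection{The identity}
Define
\[
M(t)=\ip{u}{\Gamma v}+\ip{\nabla\eta}{\Gamma u}.
\]
By \eqref{eq:Gamma}, $|M|\lesssim L\ve^2$.

\begin{proposition}[Virial identity]\label{prop:virial}
The function $M$ is $C^1$, and $M'=\mathcal Q+\mathcal S+\mathcal N$, where
\begin{align*}
\mathcal Q&=\frac12\int w\left(\alpha(\dv u)^2+(2\alpha-1)|u|^2+2u\cdot f\right)\\
&\quad+\frac12\int w\left(\gamma|\nabla\eta|^2+(2\gamma-1)\eta^2+2\eta g\right),\\
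\mathcal S&=\frac14\int\sigma\left(\alpha|u|^2+|v+\nabla g|^2-|\nabla g|^2\right),\\
\mathcal N&=\frac14\int\left((\mu-2w)\eta-v\cdot\nabla\mu\right)|u|^2 .
\end{align*}
\end{proposition}

\begin{proof}
We first compute with mollified functions, treating $\Phi$ and $\Psi$ as given sources. By \eqref{eq:acoustic}, $u_t=-\nabla G$, $v_t=-F$ and $\nabla\eta_t=-\Delta F$. By \eqref{A} and \eqref{B}, the four terms of $M'$ are
\begin{align*}
\ip{u_t}{\Gamma v}&=\ip{G}{\Gamma\eta}+\int w\,\eta G-\frac12\int G\,v\cdot\nabla\mu,\\
\ip{u}{\Gamma v_t}&=\ip{F}{\Gamma u}+\int w\,u\cdot F,\\
\ip{\nabla\eta_t}{\Gamma u}&=-\ip{\Delta F}{\Gamma u},\\
\ip{\nabla\eta}{\Gamma u_t}&=-\ip{\Delta G}{\Gamma\eta}-\frac12\int\eta\,\nabla G\cdot\nabla\mu .
\end{align*}
Since $(1-\Delta)F=u-\alpha\Delta u+\Phi$ and $(1-\Delta)G=\eta-\gamma\Delta\eta+\Psi$, their sum is
\begin{equation}\label{eq:sum}
\begin{aligned}
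M'={}&\ip{u-\alpha\Delta u+\Phi}{\Gamma u}+\ip{\eta-\gamma\Delta\eta+\Psi}{\Gamma\eta}\\
&+\int w\,(u\cdot F+\eta G)-\frac12\int(Gv+\eta\nabla G)\cdot\nabla\mu .
\end{aligned}
\end{equation}
Apply \eqref{B} with $(p,Y)=(\dv u,u)$ and with $(p,Y)=(\eta,\nabla\eta)$. Together with \eqref{A} and \eqref{C}, this gives
\begin{align*}
\ip{u-\alpha\Delta u}{\Gamma u}&=\frac12\int w\left(\alpha(\dv u)^2-|u|^2\right)+\frac\alpha4\int\sigma|u|^2,\\
\ip{\eta-\gamma\Delta\eta}{\Gamma\eta}&=\frac12\int w\left(\gamma|\nabla\eta|^2-\eta^2\right)+\frac\gamma2\int\eta\nabla\eta\cdot\nabla\mu .
\end{align*}
Next, \eqref{eq:fg} says that $G=\eta+\Delta g+\Psi$. Since $\eta=\dv v$,
\[
Gv+\eta\nabla G=v\dv v+(v\dv\nabla g+\nabla g\dv v)+\Psi v+\gamma\eta\nabla\eta .
\]
By \eqref{C}, the last term of \eqref{eq:sum} therefore equals
\[
\frac14\int\sigma\left(|v|^2+2v\cdot\nabla g\right)-\frac12\int\Psi\,v\cdot\nabla\mu-\frac\gamma2\int\eta\nabla\eta\cdot\nabla\mu .
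\]
The two integrals of $\eta\nabla\eta\cdot\nabla\mu$ cancel, and we arrive at
\begin{equation}\label{eq:bilinear}
M'=\mathcal Q+\mathcal S+\ip{\Phi}{\Gamma u}+\ip{\Psi}{\Gamma\eta}-\frac12\int\Psi\,v\cdot\nabla\mu .
\end{equation}

By \eqref{eq:hardy}, \eqref{eq:w2} and \eqref{eq:Gamma}, $M$ and the right side of \eqref{eq:bilinear} depend continuously on $u,\eta,f,g\in H^1$ and $\Phi,\Psi\in L^2$. Integrating in time and removing the mollifier, we obtain \eqref{eq:bilinear} for the solution itself. For the solution, $\Phi=\eta u$ and $\Psi=\frac12|u|^2$, so $\eta\Psi\in W^{1,1}$ and
\[
\ip{\Phi}{\Gamma u}+\ip{\Psi}{\Gamma\eta}=\int\mu\left(x\cdot\nabla+\tfrac32\right)(\eta\Psi)=\int\left(\tfrac12\mu-w\right)\eta\Psi .
\]
The last three terms of \eqref{eq:bilinear} thus add up to $\mathcal N$.
\end{proof}

\begin{remark}\label{rem:compare}
For $\phi=r\mu$, the functional of \cite{KM26} is $\mathcal H_\phi=M+\frac12\int\eta\,u\cdot\nabla\mu$, as one integration by parts shows.
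\end{remark}

\section{Analysis of the virial terms}\label{sec:analysis}

Write $\wt z=\rho z$ for any function or field $z$, and set
\[
\E=\|\wt u\|_{H^1}^2+\|\wt\eta\|_{H^1}^2,\qquad\delta=\ve+L^{-1}.
\]
In this section $\delta$ is sufficiently small in terms of $\alpha$ and $\gamma$. By \eqref{eq:w2},
\begin{equation}\label{eq:comm}
\|\rho\nabla z-\nabla\wt z\|_2\lesssim L^{-1}\|\wt z\|_2 .
\end{equation}
The next lemma is all we need to know about the nonlocal terms.

\begin{lemma}\label{lem:conj}
We have
\[
\|\wt f-(1-\alpha)K\wt u\|_{H^2}+\|\wt g-(1-\gamma)K\wt\eta\|_{H^2}\lesssim\delta\,\E^{1/2}.
\]
In particular, $\|\wt f\|_{H^2}+\|\wt g\|_{H^2}\lesssim\E^{1/2}$.
\end{lemma}

\begin{proof}
The field $h=\wt f-(1-\alpha)K\wt u$ belongs to $H^2$, and by \eqref{eq:fg},
\[
(1-\Delta)h=\eta\,\wt u-2(\nabla\rho\cdot\nabla)f-f\Delta\rho .
\]
Using \eqref{eq:w2}, \eqref{eq:comm} and $H^1\subset L^4$, we get
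\[
\|h\|_{H^2}\lesssim\|\eta\|_4\|\wt u\|_4+L^{-1}\|\wt f\|_{H^1}\lesssim\delta\,\E^{1/2}+L^{-1}\|h\|_{H^2}.
\]
The last term is absorbed when $L$ is large. The same argument applies to $g$, with $\frac12u\cdot\wt u$ in place of $\eta\,\wt u$.
\end{proof}

For $\lambda>0$ define the symbol
\begin{equation}\label{eq:P}
P_\lambda(k)=\lambda k^2+2\lambda-1+\frac{2(1-\lambda)}{1+k^2}.
\end{equation}

\begin{proposition}\label{prop:lower}
There is $C=C(\alpha,\gamma)$ such that
\[
M'\ge\frac12\ip{\wt u}{P_\alpha\wt u}+\frac12\ip{\wt\eta}{P_\gamma\wt\eta}-C\delta\,\E .
\]
\end{proposition}

\begin{proof}
We estimate the three terms of Proposition \ref{prop:virial}. The field $\wt u$ is radial, so $\|\dv\wt u\|_2=\|\nabla\wt u\|_2$. By \eqref{eq:comm} and Lemma \ref{lem:conj}, the first line of $\mathcal Q$ equals
\[
\frac12\left(\alpha\|\nabla\wt u\|_2^2+(2\alpha-1)\|\wt u\|_2^2+2(1-\alpha)\ip{\wt u}{K\wt u}\right)+O(\delta\E)
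=\frac12\ip{\wt u}{P_\alpha\wt u}+O(\delta\E).
\]
Likewise, the second line equals $\frac12\ip{\wt\eta}{P_\gamma\wt\eta}+O(\delta\E)$.

Since $\sigma\ge0$, we have $\mathcal S\ge-\frac14\int\sigma|\nabla g|^2$. By \eqref{eq:w1}, \eqref{eq:comm} and Lemma \ref{lem:conj},
\[
\int\sigma|\nabla g|^2\lesssim L^{-2}\|\wt g\|_{H^1}^2\lesssim\delta\,\E .
\]

Finally, \eqref{eq:w1}, \eqref{eq:strauss} and \eqref{eq:hardy} give
\[
|\mathcal N|\lesssim\int\left(|\eta|+\sqrt r\,|\eta|+|v|\right)|\wt u|^2
\lesssim\|\eta\|_2\|\wt u\|_4^2+\ve\|\wt u\|_2^2\lesssim\ve\,\E .\qedhere
\]
\end{proof}

\section{Local energy decay}\label{sec:decay}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Coercivity.} From \eqref{eq:P},
\[
(1+k^2)P_\lambda(k)=\left(1-\tfrac13k^2\right)^2+\left(\lambda-\tfrac19\right)k^2(3+k^2).
\]
If $\lambda>\frac19$, then $P_\lambda(k)/(1+k^2)$ is positive on $[0,\infty)$ and tends to $\lambda$ at infinity, so it is bounded below by a positive constant. This applies to $\lambda=\alpha$ and $\lambda=\gamma$. By Plancherel's theorem and Proposition \ref{prop:lower}, there are $\kappa,\ve_0>0$ and $L_0\ge1$, depending only on $\alpha$ and $\gamma$, such that
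\begin{equation}\label{eq:coercive}
M'\ge\kappa\,\E\qquad\text{whenever }\ve\le\ve_0\text{ and }L\ge L_0 .
\end{equation}

\emph{Integrability.} Since $|M|\lesssim L\ve^2$, it follows that $\int_\R\E\,dt\lesssim L\ve^2$. On $B_L$ we have $w\gtrsim1$, so $\|(u,\eta)\|_{H^1(B_L)}^2\lesssim\E$ by \eqref{eq:comm}. Taking $L=\max(R,L_0)$ proves \eqref{eq:integrated}.

\emph{Decay.} Fix $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$, and let
\[
E_\chi(t)=\sum_{|\beta|\le1}\int\chi\left(\gamma(\partial^\beta\eta)^2+\alpha|\partial^\beta u|^2\right).
\]
This function is integrable on $\R$ by \eqref{eq:integrated}. For mollified functions, \eqref{eq:acoustic} gives
\[
\frac12E_\chi'=\sum_{|\beta|\le1}\int\left(\alpha\gamma\,\partial^\beta\eta\,\partial^\beta u\cdot\nabla\chi-\gamma\chi\,\partial^\beta\eta\,\dv\partial^\beta f-\alpha\chi\,\partial^\beta u\cdot\nabla\partial^\beta g\right).
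\]
By \eqref{eq:small} and \eqref{eq:fgbound}, the right side is bounded uniformly in time and in the mollifier. Hence $E_\chi$ is Lipschitz on $\R$, say with constant $\Lambda>0$. Then $E_\chi(s)\ge E_\chi(t)-\Lambda|s-t|$ for all $s,t$, and since $E_\chi\ge0$,
\[
\frac{E_\chi(t)^2}{2\Lambda}\le\min\left(\int_t^\infty E_\chi(s)\,ds,\ \int_{-\infty}^tE_\chi(s)\,ds\right).
\]
The right side tends to zero as $t\to\pm\infty$. This proves \eqref{eq:decay}. \qed

\subsection{Proof of Theorem \ref{thm:general}}
The condition $\alpha,\gamma>\frac19$ was used only to obtain \eqref{eq:coercive}. In general one of $P_\alpha$, $P_\gamma$ may change sign, and we add a term that transfers positivity between $u$ and $\eta$. Let
\[
A_\lambda(k)=\frac{1+\lambda k^2}{1+k^2},\qquad
m(k)=\frac{(\gamma-\alpha)(1+k^2)}{2(1+\alpha k^2)(1+\gamma k^2)},\qquad
M_1=\ip{\wt u}{m\nabla\wt\eta}.
\]
The operator $m\nabla$ is bounded on $L^2$, so $M_1$ is $C^1$ and $|M_1|\lesssim\ve^2$. Multiply \eqref{eq:acoustic} by $\rho$. Since $A_\lambda=\lambda+(1-\lambda)K$, Lemma \ref{lem:conj} and \eqref{eq:comm} give
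\[
\|\wt\eta_t+\dv A_\alpha\wt u\|_2+\|\wt u_t+\nabla A_\gamma\wt\eta\|_2\lesssim\delta\,\E^{1/2}.
\]
As $\nabla\dv\wt u=\Delta\wt u$, it follows that
\begin{equation}\label{eq:M1}
M_1'=\ip{\wt u}{k^2mA_\alpha\wt u}-\ip{\wt\eta}{k^2mA_\gamma\wt\eta}+O(\delta\E).
\end{equation}

In the normalized variables, $\omega=k\sqrt{A_\alpha A_\gamma}$, and so
\[
\Theta(k):=\frac{k\,\omega'(k)}{\omega(k)}=1+\frac2{1+k^2}-\frac1{1+\alpha k^2}-\frac1{1+\gamma k^2}.
\]
On the other hand,
\[
\frac{P_\lambda}{1+\lambda k^2}=1+\frac2{1+k^2}-\frac2{1+\lambda k^2},\qquad
\frac{2k^2m}{1+k^2}=\frac1{1+\alpha k^2}-\frac1{1+\gamma k^2}.
\]
Therefore
\[
P_\alpha+2k^2mA_\alpha=(1+\alpha k^2)\,\Theta,\qquad P_\gamma-2k^2mA_\gamma=(1+\gamma k^2)\,\Theta .
\]
Adding \eqref{eq:M1} to Proposition \ref{prop:lower}, we find
\[
(M+M_1)'\ge\frac12\ip{\wt u}{(1+\alpha k^2)\Theta\,\wt u}+\frac12\ip{\wt\eta}{(1+\gamma k^2)\Theta\,\wt\eta}-C\delta\,\E .
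\]
By hypothesis $\Theta>0$ on $(0,\infty)$, and $\Theta\to1$ at $0$ and at infinity. Thus $\inf\Theta>0$, and \eqref{eq:coercive} holds with $M+M_1$ in place of $M$. The integrability and decay steps are unchanged. \qed

\end{document}
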